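\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\vr}{\varepsilon}
\newcommand{\N}{\mathbb N}
\newcommand{\ball}{\mathbf{B}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\iFSS}{\mathcal{FSS}}
\newcommand{\iSS}{\mathcal{SS}}
\newcommand{\iIN}{\mathcal{IN}}
\newcommand{\iWK}{\mathcal{WK}}
\numberwithin{equation}{section}

\begin{document}

\title[Strictly singular operators on $C^*$-algebras]{Strictly singular operators on $C^*$-algebras: an elementary approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Oikhberg and Spinu that an operator on a $C^*$-algebra which is not strictly singular fixes a copy of $c_0$ or a complemented copy of $\ell_2$, including its weak$^*$ refinements. One elementary lemma replaces the theorems of Pfitzner, Akemann and Jarchow used in the original proof. The lemma also yields property (V) for $C^*$-algebras, and the characterization of von Neumann algebras of finite type $I$ by operator ideals.
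\end{abstract}

\maketitle

\section{Introduction and main results}\label{s:intro}

For Banach spaces $X$ and $Y$, write $B(X,Y)$ for the space of bounded operators from $X$ to $Y$. We say that $T\in B(X,Y)$ \emph{fixes a} (\emph{complemented}) \emph{copy of} $E$ if it is bounded below on a (complemented) subspace isomorphic to $E$. Our subject is the following question: which spaces must an operator on a $C^*$-algebra fix, if it fixes any infinite dimensional space at all?

Four operator ideals are involved. An operator $T\in B(X,Y)$ is \emph{strictly singular} if it is bounded below on no infinite dimensional subspace. It is \emph{finitely strictly singular} if, for each $c>0$, the subspaces on which $\|Tx\|\geq c\|x\|$ have bounded finite dimension. It is \emph{inessential} if $I+VT$ is Fredholm for all $V\in B(Y,X)$. These ideals are denoted by $\iSS$, $\iFSS$ and $\iIN$, and the ideal of weakly compact operators by $\iWK$. One always has $\iFSS\subset\iSS\subset\iIN$. The second inclusion is Kato's theorem that $I+S$ is Fredholm when $S$ is strictly singular \cite[Section 2.c]{LT}.

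Pe{\l}czy\'nski \cite{Pe} showed that $C(K)$ has property (V): an operator on $C(K)$ either is weakly compact or fixes a copy of $c_0$. After partial results such as \cite{ADG}, Pfitzner \cite{Pf} extended this to all $C^*$-algebras, by showing that a failure of weak compactness is witnessed by a sequence of orthogonal self-adjoint elements. Fern\'andez-Polo and Peralta \cite{FP} later gave a shorter proof of his theorem, and Kruli\v{s}ov\'a \cite{Kr} derived a quantitative version from Pfitzner's proof. On the other side of the alternative, Jarchow \cite{Jar}, building on Akemann's description of weakly compact sets of functionals \cite{Ak}, showed that a weakly compact operator on a $C^*$-algebra is almost dominated by a Hilbertian seminorm. Oikhberg and Spinu \cite{OS} combined these results to answer the question above.

The proof given here uses none of these results. It needs no orthogonal elements, and does not pass through weak compactness or the bidual. Instead, Lemma \ref{l:key} shows directly that either Jarchow's estimate holds, or the operator stays away from zero on the terms of a positive series with bounded partial sums. Its proof needs only the Jordan decomposition of functionals, the Cauchy--Schwarz inequality and the Banach--Alaoglu theorem. We are not aware of an earlier appearance of this argument.

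Section \ref{s:prelim} contains notation and two known lemmas, with proofs. In Section \ref{s:SS} we prove the description of strictly singular operators \cite[Theorem 4.1]{OS} in full (Theorem \ref{t:main}), and note that property (V) follows (Corollary \ref{c:V}). The proof of Theorem \ref{t:main} ends there. Section \ref{s:ideals} deduces the other theorem of that paper, \cite[Theorem 3.4]{OS}: the four ideals coincide on a von Neumann algebra of finite type $I$, and are distinct on any other (Theorem \ref{t:ideals}).

Subspaces are closed, and $\ball(X)$ is the closed unit ball of $X$. The letter $\A$ stands for a $C^*$-algebra, $\ball_+$ for the set of its positive contractions, and $\A^*_+$ for the cone of positive functionals. If $\A$ has no unit, $1$ is the unit of its unitization.

\section{Preliminaries}\label{s:prelim}

\subsection{Positive functionals}
By the Jordan decomposition, every $f\in\ball(\A^*)$ can be written as $\sum_{k=0}^3 i^kg_k$, with $g_k\in\A^*_+$ and $\|g_k\|\leq1$. Fix such a representation and put $\rho_f=\sum_k g_k$. Then $\|\rho_f\|\leq4$, and $|f(x)|\leq\rho_f(x)$ for $x\geq0$. Moreover,
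\begin{equation}\label{e:CS}
\big|f(a)-f\big((1-s)a(1-s)\big)\big|\leq 4\rho_f(s)^{1/2}\qquad(a,s\in\ball_+).
\end{equation}
Indeed, $a-(1-s)a(1-s)=sa+(1-s)as$. By the Cauchy--Schwarz inequality, the value of $g_k$ at each of these two terms has modulus at most $g_k(s^2)^{1/2}\leq g_k(s)^{1/2}$. Finally, $\sum_k g_k(s)^{1/2}\leq2\rho_f(s)^{1/2}$.

For the last assertion of Theorem \ref{t:main} we use a textbook fact \cite[Theorems III.2.14 and III.3.8]{Tak}. A positive functional on a von Neumann algebra is a sum $\varphi_{\rm n}+\varphi_{\rm s}$ of positive functionals, where $\varphi_{\rm n}$ is normal, and every non-zero projection dominates a non-zero projection annihilated by $\varphi_{\rm s}$. The finite sums from a maximal orthogonal family of such projections form a net of projections $p_\alpha\uparrow1$ with $\varphi_{\rm s}(p_\alpha)=0$.

\subsection{Copies of $\ell_2$, $c_0$ and $\ell_\infty$}
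For $\psi\in\A^*_+$, the semi-inner product $\psi(b^*a+ab^*)$ defines the seminorm $\|a\|_\psi=\psi(a^*a+aa^*)^{1/2}$. Let $H_\psi$ be the associated Hilbert space, and $U_\psi:\A\to H_\psi$ the canonical map, which is bounded. The next lemma isolates the projection used in \cite[Lemma 4.4]{OS}.

\begin{lemma}\label{l:hilbert}
Suppose $\|y\|_\psi\geq c\|y\|$ on a subspace $Y\subset\A$, where $c>0$. Then $Y$ is isomorphic to a Hilbert space and complemented in $\A$. If $\A$ is a von Neumann algebra and $\psi$ is normal, the projection can be taken weak$^*$ continuous.
\end{lemma}

\begin{proof}
The map $U=U_\psi$ is an isomorphism on $Y$. If $Q$ is the orthogonal projection onto $U(Y)$, then $P=(U|_Y)^{-1}QU$ projects $\A$ onto $Y$. If $\psi$ is normal, then $a\mapsto\langle Ua,\xi\rangle$ is normal for $\xi\in U(\A)$, hence by density for all $\xi\in H_\psi$. Thus $U$, and with it $P$, is weak$^*$ to weak continuous.
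\end{proof}

The second lemma is due to Rosenthal \cite{Ro}. For $E=c_0$ or $\ell_\infty$, let $(e_n)$ be the unit vectors, and $E(M)$ the space of elements supported on $M\subset\N$.

\begin{lemma}\label{l:ros}
If $E$ is $c_0$ or $\ell_\infty$, $S\in B(E,X)$, and $\inf_n\|Se_n\|>0$, then $S$ is bounded below on $E(M)$ for some infinite $M$.
\end{lemma}

\begin{proof}
Take $\delta>0$ and $\mu_n\in S^*(\ball(X^*))$ with $|\mu_n(e_n)|>3\delta$. Pass to an infinite set $N_0$ along which $c_m=\lim_n|\mu_n(e_m)|$ exists for every $m$. As $\sum_m c_m\leq\|S\|$, we may assume that $\sum_{m\in N_0}c_m<\delta$.

At step $k\geq1$, pick $n_k\in N_{k-1}$ so large that $\sum_{j<k}|\mu_{n_k}(e_{n_j})|<\delta$. Split $\{n\in N_{k-1}:n>n_k\}$ into finitely many, but more than $\|S\|/\delta$, infinite sets. For one of them, $N_k$, the norm of $\mu_{n_k}$ on $E(N_k)$ is less than $\delta$. Let $M=\{n_1,n_2,\ldots\}$. For $t\in E(M)$ and every $k$, we have $\|St\|\geq|\mu_{n_k}(t)|\geq3\delta|t_{n_k}|-2\delta\|t\|$. Hence $\|St\|\geq\delta\|t\|$.
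\end{proof}

\section{Strictly singular operators on $C^*$-algebras}\label{s:SS}

\begin{theorem}[Oikhberg and Spinu]\label{t:main}
Let $T$ be an operator from a $C^*$-algebra $\A$ to a Banach space $X$. Then $T$ fails to be strictly singular if and only if it fixes a copy of $c_0$ or a complemented copy of $\ell_2$.

For a von Neumann algebra $\A$, this happens if and only if $T$ fixes a complemented copy of $\ell_2$, or a copy of $\ell_\infty$ which is the range of a weak$^*$ continuous projection. If, in addition, $X$ is a dual space and $T$ is weak$^*$ continuous, then the projection onto $\ell_2$ in this alternative may be required to be weak$^*$ continuous as well.
\end{theorem}

The proof rests on the following lemma.

\begin{lemma}\label{l:key}
For $T\in B(\A,X)$ and $\vr>0$, at least one of the following holds.
\begin{enumerate}
\item[(a)] There is $\varphi\in\A^*_+$ such that $\|Ta\|\leq\vr+\varphi(a)$ for all $a\in\ball_+$.
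\item[(b)] There are $x_n\in\ball_+$ such that $x_1+\dots+x_n\leq1$ and $\|Tx_n\|>\vr/2$ for all $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Rescaling $T$ and $\vr$, assume $\|T\|\leq1$. Suppose (a) fails. For every $\varphi\in\A^*_+$, choose $a_\varphi\in\ball_+$ and $f_\varphi\in T^*(\ball(X^*))$ with
\[
|f_\varphi(a_\varphi)|>\vr+\varphi(a_\varphi).
\]
View these as nets, with $\A^*_+$ directed by its usual order. Since $\varphi(a_\varphi)\leq1$, we have $\psi(a_\varphi)\leq1/m$ whenever $\psi\in\A^*_+$ and $\varphi\geq m\psi$. Thus $(a_\varphi)$ is weakly null. Let $\omega\in\A^*_+$ be a weak$^*$ cluster point of the bounded net $(\rho_{f_\varphi})$, and put $\delta=(\vr/8)^2$.

We choose the $x_n$ one at a time, so that the sum $s$ of the terms chosen so far satisfies
\begin{equation}\label{e:ind}
0\leq s\leq1,\qquad\omega(s)<\delta.
\end{equation}
Initially $s=0$. Given $s$, let $y_\varphi=(1-s)a_\varphi(1-s)\in\A$, and note that
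\[
0\leq y_\varphi\leq(1-s)^2\leq1-s.
\]
The net $(y_\varphi)$ is weakly null, so $\omega(s+y_\varphi)<\delta$ for all sufficiently large $\varphi$. By the choice of $\omega$, there are arbitrarily large $\varphi$ with $\rho_{f_\varphi}(s)<\delta$. Pick $\varphi$ with both properties, and take $y_\varphi$ as the next term. Then $s+y_\varphi$ satisfies \eqref{e:ind}, and \eqref{e:CS} gives
\[
\|Ty_\varphi\|\geq|f_\varphi(y_\varphi)|\geq|f_\varphi(a_\varphi)|-4\delta^{1/2}>\vr/2.\qedhere
\]
\end{proof}

\begin{remark}
Multiplication by $1-s$ is the familiar cut-off of commutative gliding hump arguments, and in general it may destroy the hump. Here it does not, because the single functional $\omega$ controls the damage at all steps. We can keep $\omega(s)$ small because the net $(a_\varphi)$ tends to zero against every functional, including $\omega$, which was chosen after it.
\end{remark}

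We now translate the two alternatives. Inequality \eqref{e:jar} below is the one obtained by Jarchow \cite{Jar} for weakly compact operators.

\begin{proposition}\label{p:dich}
Every $T\in B(\A,X)$ has one of the following properties.
\begin{enumerate}
\item[(i)] For every $\vr>0$ there is $\psi\in\A^*_+$ such that
\begin{equation}\label{e:jar}
\|Ta\|\leq\vr\|a\|+\|a\|_\psi\qquad(a\in\A).
\end{equation}
If $\A$ is a von Neumann algebra, $X$ is a dual space and $T$ is weak$^*$ continuous, then $\psi$ can be taken normal.
\item[(ii)] $T$ fixes a copy of $c_0$. If $\A$ is a von Neumann algebra, then $T$ also fixes a copy of $\ell_\infty$ which is the range of a weak$^*$ continuous projection.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose first that Lemma \ref{l:key}(a) holds for every $\vr$. Take $\varphi$ corresponding to $\vr/4$, and write $a\in\ball(\A)$ as $h+ik$, with $h,k$ self-adjoint. Apply (a) to the positive and negative parts of $h$ and $k$, and then use the Cauchy--Schwarz inequality:
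\[
\|Ta\|\leq\vr+\varphi(|h|+|k|)\leq\vr+\|\varphi\|^{1/2}\varphi(2h^2+2k^2)^{1/2}.
\]
As $2h^2+2k^2=a^*a+aa^*$, we get \eqref{e:jar} with $\psi=\|\varphi\|\varphi$.

In the weak$^*$ continuous case, $\varphi$ can be replaced by $\varphi_{\rm n}$ in (a), which makes $\psi$ normal. Indeed, take $p_\alpha\uparrow1$ with $\varphi_{\rm s}(p_\alpha)=0$. For $a\in\ball_+$, we have $\varphi_{\rm s}(p_\alpha ap_\alpha)=0$ and $p_\alpha ap_\alpha\to a$ weak$^*$. Hence
\[
\|Ta\|\leq\liminf_\alpha\|T(p_\alpha ap_\alpha)\|\leq\vr/4+\lim_\alpha\varphi_{\rm n}(p_\alpha ap_\alpha)=\vr/4+\varphi_{\rm n}(a).
\]

Otherwise, Lemma \ref{l:key}(b) holds for some $\vr$. For $f\in\ball(\A^*)$ we have $\sum_n|f(x_n)|\leq\sum_n\rho_f(x_n)\leq4$, so $Je_n=x_n$ defines $J\in B(c_0,\A)$. By Lemma \ref{l:ros}, $TJ$ is bounded below on some $c_0(M)$ with $M$ infinite. Thus $T$ fixes the copy $J(c_0(M))$ of $c_0$.

If $\A$ is a von Neumann algebra, define $q:\A_*\to\ell_1$ by $qf=(f(x_n))_n$, so that $q^*e_n=x_n$. By Lemma \ref{l:ros}, after passing to a subsequence of $(x_n)$, the operator $Tq^*$ is bounded below on $\ell_\infty$. Then $q^*$ is bounded below, so $q$ is onto. Lifting the unit vectors to a bounded sequence gives $r\in B(\ell_1,\A_*)$ with $qr=I$. Now $q^*r^*$ is a weak$^*$ continuous projection onto $q^*(\ell_\infty)$, which is a copy of $\ell_\infty$ fixed by $T$.
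\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
An operator fixing $c_0$, $\ell_\infty$ or $\ell_2$ is not strictly singular. Conversely, suppose $\|Ty\|\geq2\vr\|y\|$ on a separable infinite dimensional subspace $Y$, with $\vr>0$. In case (ii) of Proposition \ref{p:dich} we are done. In case (i), $\|y\|_\psi\geq\vr\|y\|$ on $Y$. By Lemma \ref{l:hilbert}, $Y$ is a complemented copy of $\ell_2$. In the weak$^*$ continuous case $\psi$ is normal, so the projection is weak$^*$ continuous.
\end{proof}

Although the proof did not need them, property (V) \cite{Pf} and Jarchow's estimate follow at once. (We do not reprove the orthogonality assertion of \cite{Pf}.)

\begin{corollary}\label{c:V}
For $T\in B(\A,X)$, the following are equivalent:
$(1)$ $T$ is weakly compact; $(2)$ $T$ fixes no copy of $c_0$; $(3)$ for every $\vr>0$, some $\psi\in\A^*_+$ satisfies \eqref{e:jar}.
\end{corollary}

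\begin{proof}
$(1)\Rightarrow(2)$ is clear, and $(2)\Rightarrow(3)$ follows from Proposition \ref{p:dich}. Assume (3). By the Hahn--Banach theorem, $T^*(\ball(X^*))\subset K_\vr+\vr\ball(\A^*)$, where $K_\vr=U_\psi^*(\ball(H_\psi^*))$ is weakly compact. By Grothendieck's criterion \cite[Chapter XIII]{Di}, a set admitting such an inclusion for every $\vr$ is relatively weakly compact. So $T^*$, and hence $T$, is weakly compact.
\end{proof}

\section{Operator ideals and the type of a von Neumann algebra}\label{s:ideals}

A von Neumann algebra is \emph{of finite type $I$} if it is a finite direct sum of algebras of type $I_n$ with $n$ finite. Each such summand has the form $M_n(C(K))$ \cite[Theorem 6.6.5]{KR}.

\begin{theorem}[Oikhberg and Spinu]\label{t:ideals}
For every von Neumann algebra $\A$,
\[
\iFSS(\A)\subset\iSS(\A)\subset\iIN(\A)\subset\iWK(\A).
\]
If $\A$ is of finite type $I$, all three inclusions are equalities. Otherwise, all three are proper.
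\end{theorem}

We need two lemmas. The first is a direct form of the argument by $2$-summing operators in \cite{OS}. The second adapts Stegall's observation that $(\sum_n\ell_2^n)_\infty$ contains a complemented copy of $\ell_2$.

\begin{lemma}\label{l:FSS}
If $\A$ is of finite type $I$, then $\iWK(\A,X)\subset\iFSS(\A,X)$ for every Banach space $X$.
\end{lemma}

\begin{proof}
For some $d$, the norm of $\A$ is the supremum over point evaluations $\pi:\A\to M_n$ with $n\leq d$. Given $T\in\iWK(\A,X)$ and $\vr>0$, take $\psi$ from Corollary \ref{c:V}. Suppose $\|Ty\|\geq2\vr\|y\|$ on a subspace $Y$ of finite dimension $N$. Then $\|y\|_\psi\geq\vr\|y\|$ on $Y$. So, if $(y_i)$ is a $\|\cdot\|_\psi$-orthonormal basis of $Y$, we have $\sum_i|f(y_i)|^2\leq\vr^{-2}$ for all $f\in\ball(\A^*)$. Apply this to the matrix entries of $\pi$. For $z=\sum_i(y_i^*y_i+y_iy_i^*)$ we get $\|\pi(z)\|\leq\operatorname{Tr}\pi(z)\leq2d^2\vr^{-2}$. Therefore $N=\psi(z)\leq2d^2\vr^{-2}\|\psi\|$.
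\end{proof}

\begin{lemma}\label{l:column}
A von Neumann algebra $\A$ which is not of finite type $I$ contains a copy of $\ell_\infty$ and a complemented copy of $\ell_2$.
\end{lemma}

\begin{proof}
There are mutually orthogonal non-zero projections $p_{ni}$ $(1\leq i\leq n<\infty)$, with $p_{ni}$ equivalent to $p_{n1}$. This is clear if $\A$ has summands of type $I_m$ for infinitely many finite $m$. If not, $\A$ has a summand which is properly infinite or of type $II_1$, and the unit of this summand can be halved repeatedly into equivalent projections \cite[Sections 6.3 and 6.5]{KR}. The $p_{n1}$ generate a copy of $\ell_\infty$.

Let $v_{ni}$ be a partial isometry from $p_{n1}$ onto $p_{ni}$. The strong sums $v_i=\sum_{n\geq i}v_{ni}$ and $r_i=\sum_{n\geq i}p_{n1}$ satisfy $v_i^*v_j=\delta_{ij}r_i$. The projections $r_i$ are non-zero and decrease, so by weak$^*$ compactness some state $\psi$ equals $1$ on all of them. For a finite sum $y=\sum t_iv_i$,
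\[
\|y\|^2=\Big\|\sum|t_i|^2r_i\Big\|=\sum|t_i|^2=\psi(y^*y)\leq\|y\|_\psi^2.
\]
Apply Lemma \ref{l:hilbert} to the closed span of the $v_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:ideals}]
If $T\in B(\A)$ is not weakly compact, then by Corollary \ref{c:V} and Proposition \ref{p:dich} it fixes a copy $Z$ of $\ell_\infty$. By the injectivity of $\ell_\infty$, $(T|_Z)^{-1}$ extends to an operator $V:\A\to Z$. Since $I-VT$ vanishes on $Z$, $T$ is not inessential. This proves the chain of inclusions. For $\A$ of finite type $I$, Lemma \ref{l:FSS} turns them into equalities.

Otherwise, Lemma \ref{l:column} provides an embedding $j:\ell_\infty\to\A$ and operators $\iota:\ell_2\to\A$, $P:\A\to\ell_2$ with $P\iota=I$. The three examples below are essentially those of \cite{OS}.

The projection $\iota P$ is weakly compact, but not inessential.

Let $u:\ell_2\to\ell_\infty$ be an isometric embedding. Then $T=juP$ is not strictly singular. For $V\in B(\A)$, the operator $(VT)^2$ factors through $PVj:\ell_\infty\to\ell_2$, which is strictly singular by Lemma \ref{l:FSS}. So $I-(VT)^2$ is Fredholm, and so are its commuting factors $I\pm VT$. Thus $T$ is inessential.

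Finally, choose contractions $w_n:\ell_2^n\to\ell_\infty^{m_n}$ with $\|w_n\xi\|\geq\|\xi\|/2$. Their direct sum $w$ maps $\ell_2=(\sum_n\ell_2^n)_2$ into $c_0\subset\ell_\infty$. It is strictly singular, because $c_0$ contains no copy of $\ell_2$. Hence $jwP$ is strictly singular. It is uniformly bounded below on the spaces $\iota(\ell_2^n)$, so it is not finitely strictly singular.
\end{proof}

\end{document}
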